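\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{appendix}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The Order of the Second Term in Non-Adaptive Coin Weighing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D(m)$ be the largest number of coins, each of one of two known weights, that can be identified with $m$ weighings on a spring scale, all chosen in advance. The constructions of Lindstr\"om and of Cantor and Mills from the 1960s identify $\frac12 m\log m+O(m)$ coins. We show that they are not optimal to second order and determine the order of the second term: For every $m\geq 4$,
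$$
\frac13\, m\log\log m-12m\;\leq\; D(m)-\frac12\, m\log m\;\leq\;\frac12\, m\log\log m+3m.
$$
The upper bound comes from the classical comparison of discrete and differential entropy. The lower bound is new, and is attained by explicit weighings that can be decoded in polynomial time. It is obtained from integers with distinct subset sums, which are built from the absorption probabilities of a random walk. Analogous estimates are proved for matrices with bounded integer entries and for the metric dimension of Hamming graphs.
\end{abstract}

\section{Introduction}

\subsection{Coin Weighing and Entropy}

Let $A$ be an $m\times n$ matrix with integer entries and let $q\geq2$ be an integer. We call $A$ \textit{$q$-detecting} if the map $x\mapsto Ax$ is injective on $\{0,\ldots,q-1\}^n$. For an integer $B\geq1$, we write $D_q(m,B)$ for the largest $n$ for which there is such a matrix with entries in $\{0,\ldots,B\}$, and we put
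$$
D(m)=D_2(m,1).
$$
All logarithms are to base $2$.

Determining $D(m)$ is the coin weighing problem of S\"oderberg and Shapiro \cite{soderberg} and of Erd\H{o}s and R\'enyi \cite{erdosrenyi}. The vector $x$ marks the counterfeit coins, each row of $A$ specifies which coins go on the scale, and $Ax$ is the list of readings. Equivalently, $D(m)$ is the size of the largest subset of $\{0,1\}^m\subset\Z^m$ with distinct subset sums, the form in which the question was raised by Lev and Yuster \cite{levyuster}.

The leading term has been known for sixty years. Writing $\nu(i)$ for the number of ones in the binary expansion of $i$, Lindstr\"om \cite{lindstrom64,lindstrom65} showed that
\begin{equation}\label{classicallower}
D(m)\geq\sum_{i=1}^m\nu(i)=\frac12\,m\log m+O(m),
\end{equation}
and Cantor and Mills \cite{cantormills} independently gave a construction with the same leading term. Erd\H{o}s and R\'enyi \cite{erdosrenyi} proved that this term cannot be improved. The second moment argument of Moser \cite{moser} and the entropy argument of Pippenger \cite{pippenger} give the more precise bound
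\begin{equation}\label{classicalupper}
D(m)\leq\frac12\,m\log m+\frac12\,m\log\log m+O(m).
\end{equation}

Further constructions have been found using M\"obius functions \cite{lindstrom71} and Fourier analysis \cite{bshouty}. Jiang and Polyanskii \cite{jiang} extended the former to Cartesian powers of graphs, and entropy bounds and small cases for the hypercube were recently studied in \cite{hypercube}. To our knowledge, however, \eqref{classicallower} has not been improved by more than $O(m)$. It has therefore remained open whether the term of order $m\log\log m$ in \eqref{classicalupper} is really present. We will show that it is.

\subsection{Distinct Subset Sums}

For a single row and $q=2$, the problem is that of Erd\H{o}s \cite{erdos}: How small can the largest of $n$ positive integers with distinct subset sums be? The variance argument of Erd\H{o}s and Moser gives a lower bound of order $2^n/\sqrt n$. We refer to \cite{dfx,chakraborty} for later work on lower bounds, and to \cite{costa,gu} for the version with several rows.

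Erd\H{o}s conjectured that the powers of two are optimal up to a constant factor, and for a long time the best construction was Bohman's \cite{bohman}, with largest element below $0.22002\cdot2^n$ for large $n$. The conjecture was disproved in 2026 by the system GPT-6 Astra; see Adamczewski and Bloom \cite{frontier}. As we recall, a bound of order $2^n/n^{1/3}$ was afterwards announced in the online discussion of the problem. We have not been able to check that announcement, and we claim no priority for the case $q=2$ of Theorem \ref{scalar} below. We prove that theorem in full, for every $q$ and with a decoding algorithm, and use none of the results just mentioned.

\subsection{Main results and proof ideas}

Lindstr\"om's method reduces $m$ weighings to $m$ problems with a single row. In the $i$th of these, one may use any positive integers up to $2^{\nu(i)-1}$ that have distinct subset sums. Taking the powers of two gives \eqref{classicallower}, and the coins are then identified one at a time, each by a divisibility test. Proposition \ref{peeling} shows that no scheme decoded in this way can exceed $\frac12m\log m+m$. We use the following integers instead.

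\begin{theorem}\label{scalar}
For all $q\geq2$ and $n\geq1$, there are positive integers
\begin{equation}\label{scalarbound}
a_1,\ldots,a_n\leq\frac{28\,q^{n+1}}{n^{1/3}}
\end{equation}
such that the sums $\sum_ia_ix_i$, $x\in\{0,\ldots,q-1\}^n$, are distinct. For fixed $q$, these integers can be computed, and $x$ can be recovered from its sum, in time polynomial in $n$.
\end{theorem}

The proof uses a random walk on an acyclic graph with about $G^3$ vertices and two exits, one of which is reached with probability of order $1/G$. The absorption probabilities, suitably scaled, define a congruence. We show that every small solution of this congruence describes a flow of tokens through the graph in which no token takes the rare exit (Lemma \ref{separation}). All tokens then lose height, which prevents the coordinates of the solution from summing to $0$ or $\pm1$. The saving in \eqref{scalarbound} is the probability of the rare exit (Lemma \ref{exit}).

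A typical one of the $m$ single-row problems involves about $\frac12\log m$ coins, so Theorem \ref{scalar} makes room for about $\frac13\log\log m$ more in each. This leads to our main result, which holds uniformly in all the parameters.

\begin{theorem}\label{main}
Let $q\geq2$, $m\geq1$ and $B\geq1$ be integers and put $L=\log(2B\sqrt m)$. Then
\begin{equation}\label{general}
L+\frac13\log L-12\log q\;\leq\;\frac{D_q(m,B)\log q}{m}\;\leq\;L+\frac12\log L+2\log q.
\end{equation}
In particular, for $m\geq4$,
\begin{equation}\label{coins}
\frac13\,m\log\log m-12m\;\leq\;D(m)-\frac12\,m\log m\;\leq\;\frac12\,m\log\log m+3m.
\end{equation}
For fixed $q$, matrices attaining the lower bounds can be constructed and decoded in time polynomial in $m$ and $\log B$.
\end{theorem}

Thus $D(m)=\frac12m\log m+\Theta(m\log\log m)$. The upper bounds are proved by the argument behind \eqref{classicalupper}, and the contribution of the theorem lies in the lower bounds.

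Let $f(n)$ be the least number of non-adaptive weighings that identify $n$ coins. Let $\beta_q(n)$ be the metric dimension of the Hamming graph, that is, the least number of words in $\{0,\ldots,q-1\}^n$ such that every word is determined by its Hamming distances to them. This is also the number of guesses needed in static black-peg Mastermind. Jiang and Polyanskii \cite{jiang} proved that $\beta_q(n)\sim2n\log q/\log n$.

\begin{corollary}\label{hamming}
For fixed $q\geq2$, as $n\to\infty$,
\begin{equation}\label{hammingbounds}
\frac{2n\log q}{\log n+O(1)}\;\leq\;\beta_q(n)\;\leq\;\frac{2n\log q}{\log n-\frac13\log\log n-O(1)}.
\end{equation}
The same bounds, with $q=2$, hold for $f(n)$.
\end{corollary}

Section \ref{prelim} collects the facts we need about entropy and about Lindstr\"om's reduction. Section \ref{proofs} contains the construction and the proofs of the results above.

For comparison, the earlier constructions give the denominator $\log n-\log\log n+O(1)$ on the right of \eqref{hammingbounds}. Corollary \ref{hamming} therefore removes, asymptotically, two thirds of the gap between the known bounds on the number of weighings.

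We emphasise that Theorem \ref{main} determines the order of the second term of $D(m)$ but not its coefficient, which is left between $\frac13$ and $\frac12$. Remark \ref{almostall} shows that $\frac12$ is the exact coefficient if a vanishing fraction of the configurations may remain unidentified. The constants have not been optimised, and \eqref{coins} improves on \eqref{classicallower} only for very large $m$.

\section{Notation and Preliminaries}\label{prelim}

We write $r=q-1$ throughout. A matrix $A$ is $q$-detecting exactly when $Ay=0$ has no non-zero integer solution with $|y_i|\leq r$ for all $i$. Shannon entropy and differential entropy, both in bits, are denoted by $H$ and $h$.

\begin{proposition}\label{entropy}
Let $X$ be uniform on $\{0,\ldots,q-1\}^n$. Suppose that $Y_1,\ldots,Y_m$ are integer-valued functions of $X$ that together determine $X$, and that $\Var(Y_t)\leq nB^2(q^2-1)/12$ for every $t$. Then
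\begin{equation}\label{entropybound}
n\log q\leq m\bigl(\log(qB\sqrt n)+0.26\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ be uniform on $(0,1)$ and independent of $X$. The density of $Y_t+U$ equals $\mathbb P(Y_t=k)$ on $(k,k+1)$. Since the Gaussian has the largest differential entropy for a given variance \cite{cover},
$$
H(Y_t)=h(Y_t+U)\leq\frac12\log\Bigl(2\pi e\Bigl(\Var(Y_t)+\frac1{12}\Bigr)\Bigr)\leq\frac12\log\Bigl(\frac{\pi e}{6}\,nB^2q^2\Bigr).
$$
It remains to note that $n\log q=H(X)\leq\sum_tH(Y_t)$ and that $\frac12\log\frac{\pi e}6<0.26$.
\end{proof}

From now on the rows of a matrix are indexed by $\{0,\ldots,m-1\}$, and a column is regarded as a function on this set. We write $t\wedge i$ for the bitwise AND of $t$ and $i$, and $t\preceq i$ if $t\wedge i=t$. For $0\leq i<m$ and a function $F$ on $\{0,\ldots,m-1\}$, define
$$
M_iF=\sum_{t\preceq i}(-1)^{\nu(i)-\nu(t)}F(t).
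$$
Call $t\preceq i$ \textit{positive} or \textit{negative} according to its sign in this sum. For $i\geq1$ there are $2^{\nu(i)-1}$ indices of each kind, while for $i=0$ there is one index, which is positive.

We say that $F$ has \textit{level} $j$ if $F(t)=F(t\wedge j)$ for all $t$. Then
\begin{equation}\label{vanish}
M_iF=0\qquad\text{whenever $F$ has level $j<i$.}
\end{equation}
Indeed, some binary digit equals $1$ in $i$ and $0$ in $j$, and flipping that digit of $t$ pairs off equal terms with opposite signs.

The next statement is Lindstr\"om's construction \cite{lindstrom65,lindstrom71}, with arbitrary detecting rows in place of geometric progressions.

\begin{proposition}\label{lifting}
For each $0\leq i<m$, let $a^{(i)}$ be a $q$-detecting row of $n_i\geq0$ positive integers, all at most $B2^{\nu(i)-1}$. Then there is a $q$-detecting matrix with $m$ rows, $\sum_in_i$ columns and entries in $\{0,\ldots,B\}$. Decoding it reduces, in polynomial time, to decoding each $a^{(i)}$ once.
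\end{proposition}

\begin{proof}
For every entry $a$ of $a^{(i)}$ we form a column $F$ as follows. On the positive indices $t\preceq i$, choose values in $\{0,\ldots,B\}$ with sum $a$. On the negative ones put $F(t)=0$, and extend by $F(t)=F(t\wedge i)$. Then $F$ has level $i$ and $M_iF=a$.

Let $A$ be the matrix with these columns, and let $x^{(i)}$ be the part of $x$ that corresponds to $a^{(i)}$. We recover $x^{(m-1)},x^{(m-2)},\ldots,x^{(0)}$ in turn. Once $x^{(j)}$ is known for all $j>i$, subtract the contribution of these parts from $Ax$ and apply $M_i$. By \eqref{vanish} the result is $a^{(i)}\cdot x^{(i)}$, which determines $x^{(i)}$.
\end{proof}

Suppose that each $a^{(i)}$ consists of powers of two, and order the columns by increasing $i$ and then by decreasing $a$. Applying $M_i$ shows that no column lies in the group generated by its predecessors. The following observation, which is not needed for the proofs, shows that this property rules out a second term of order $m\log\log m$.

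\begin{proposition}\label{peeling}
Let $A_1,\ldots,A_n\in\{0,1\}^m$, and suppose that no $A_k$ belongs to the subgroup of $\Z^m$ generated by $A_1,\ldots,A_{k-1}$. Then $n\leq\frac12m\log m+m$.
\end{proposition}

\begin{proof}
Let $d_k$ be the covolume, within its linear span, of the lattice generated by $A_1,\ldots,A_k$, and let $d_0=1$. The rank increases at no more than $m$ steps, and at each of these $d_k\leq\sqrt m\,d_{k-1}$. At every other step $d_k\leq d_{k-1}/2$. Since $d_n^2$ is a positive integer, we get $1\leq m^{m/2}2^{-(n-m)}$.
\end{proof}

\section{Proofs of Theorems \ref{scalar} and \ref{main}}\label{proofs}

Fix an integer $G\geq2q$ and let
$$
\ell=2G^3+G+2.
$$
We define a directed graph on the vertices $1,\ldots,\ell$ and two exits, $\bot$ and $\top$. The \textit{height} $\eta(v)$ of a vertex $v$ is the element of $\{-G+1,\ldots,G\}$ that is congruent to $3-v$ modulo $2G$. In particular, $\eta(1)=2$ and $\eta(\ell)=-G+1$. We also set $\eta(\bot)=0$.

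Every vertex $v$ has a lower successor $v^-$ and an upper successor $v^+$. We put $v^-=v+1$ for $v<\ell$ and $\ell^-=\top$, while
$$
v^+=\begin{cases}
\bot,&\text{if }\eta(v)+r\leq0,\\
v+2G-r,&\text{if }0<\eta(v)+r\leq G\text{ and }v+2G-r\leq\ell,\\
\top,&\text{otherwise.}
\end{cases}
$$
Note that $\ell^+=\bot$, and that in the second case $v^+\geq v+2$ and $\eta(v^+)=\eta(v)+r$. Passing from $v$ to $v+1$ lowers the height by one, except when it jumps from $-G+1$ to $G$. Hence
\begin{equation}\label{heights}
\eta(v^-)\geq\eta(v)-1\quad\text{if }v^-\neq\top,\qquad\quad\eta(v^+)\geq\eta(v)+r\quad\text{if }v^+\neq\top.
\end{equation}

Consider the Markov chain that moves from $v$ to $v^+$ with probability $1/q$ and to $v^-$ with probability $r/q$, and stops at the exits. Define the \textit{weight} $W(v)$ to be $q^\ell$ times the probability that the chain started at $v$ ends at $\top$. Thus $W(\bot)=0$, $W(\top)=q^\ell$ and
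\begin{equation}\label{harmonic}
qW(v)=W(v^+)+rW(v^-),\qquad1\leq v\leq\ell.
\end{equation}
Finally, let
$$
\Delta=W(1),\qquad b_v=W(v)-W(v^-).
$$
We have $\Delta>0$, since lower successors lead from $1$ to $\top$. By \eqref{harmonic},
\begin{equation}\label{increments}
W(v^+)=W(v)+rb_v,\qquad W(v^-)=W(v)-b_v.
\end{equation}

\begin{lemma}\label{divisibility}
For $1\leq v\leq\ell$, the numbers $W(v)$ and $b_v$ are integers, and there is a sign $\epsilon_v\in\{-1,1\}$ such that
$$
W(v)\equiv b_v\equiv\epsilon_v\,q^{v-1}\pmod{q^v}.
$$
\end{lemma}

\begin{proof}
We use downward induction on $v$. First, $W(v^-)\equiv\pm q^v\pmod{q^{v+1}}$. This holds by definition if $v=\ell$ and by the inductive hypothesis otherwise.

Next, $q^{v+1}$ divides $W(v^+)$. This is clear if $v^+=\bot$. If $v^+=\top$, it holds because $v\leq\ell-1$. If $v^+$ is a vertex, it follows from the inductive hypothesis, since $v^+\geq v+2$.

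As $r\equiv-1\pmod q$, the right-hand side of \eqref{harmonic} is congruent to $\mp q^v$ modulo $q^{v+1}$. Dividing by $q$ proves the claim for $W(v)$. The claim for $b_v$ follows because $q^v$ divides $W(v^-)$.
\end{proof}

\begin{lemma}\label{separation}
Let $y\in\Z^\ell$ be non-zero, with $|y_v|\leq r$ for every $v$. If $\Delta$ divides $\sum_vb_vy_v$, then
$$
\Bigl|\sum_{v=1}^\ell y_v\Bigr|\geq2.
$$
\end{lemma}

\begin{proof}
Replacing $y$ by $-y$ if necessary, we may assume that $\sum_vb_vy_v=-j\Delta$ for an integer $j\geq0$. Place $j$ tokens on the vertex $1$. The weight and the height of a token are those of its current position.

We process the vertices $v=1,\ldots,\ell$ in order, each time moving all the tokens on $v$ to its two successors. We claim that this can be done so that, just before $v$ is processed, no token lies on a vertex smaller than $v$ and
\begin{equation}\label{invariant}
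(\text{total weight of the tokens})+\sum_{w=v}^\ell b_wy_w=0.
\end{equation}
For $v=1$ this is the definition of $j$.

Suppose that it holds for some $v$, and let $c\geq0$ be the number of tokens on $v$. By Lemma \ref{divisibility}, $q^v$ divides $W(w)$ and $b_w$ for all $w>v$. It also divides the weights of both exits. Reducing \eqref{invariant} modulo $q^v$ therefore gives $\epsilon_vq^{v-1}(c+y_v)\equiv0$, so that $q$ divides $c+y_v$. Consequently,
$$
c^+=\frac{c+y_v}{q}\qquad\text{and}\qquad c^-=c-c^+=\frac{rc-y_v}{q}
$$
are integers. Both exceed $-1$, because $c\geq0$ and $|y_v|<q$, so both are non-negative. Moreover,
\begin{equation}\label{flow}
rc^+-c^-=y_v.
\end{equation}
Move $c^+$ tokens to $v^+$ and $c^-$ tokens to $v^-$. By \eqref{increments} and \eqref{flow}, the total weight changes by $b_vy_v$. Hence \eqref{invariant} holds with $v+1$ in place of $v$, which proves the claim.

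Once $\ell$ has been processed, every token is at an exit and the total weight is zero. Since $W(\bot)=0<W(\top)$, all the tokens are at $\bot$, and none has ever been moved to $\top$. Thus \eqref{heights} applies to every move that was made. By \eqref{flow}, the change in the total height when $v$ was processed was at least $y_v$. The total height started at $2j$ and ended at $0$, so
$$
\sum_{v=1}^\ell y_v\leq-2j.
$$
If $j=0$, there are no tokens and \eqref{flow} gives $y=0$, which was excluded. Hence $j\geq1$, as required.
\end{proof}

\begin{lemma}\label{exit}
We have
$$
\frac1G\leq\frac{\Delta}{q^\ell}\leq\frac{6q}{G}.
$$
\end{lemma}

\begin{proof}
The ratio $p=\Delta/q^\ell$ is the probability that the chain started at $1$ ends at $\top$. Let $\zeta_1,\zeta_2,\ldots$ be independent, equal to $r$ with probability $1/q$ and to $-1$ otherwise. They have mean zero and variance $r$. Let the chain take the upper successor at step $t$ exactly when $\zeta_t=r$, and put
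$$
Z_t=2+\zeta_1+\cdots+\zeta_t,\qquad\tau=\min\{t:Z_t=-r\text{ or }Z_t>G\}.
$$
Before time $\tau$ we have $-r<Z_t\leq G$. From a vertex with height in this range, the chain either moves to $\top$ or changes its height by exactly the next increment. So for $t\leq\tau$ the chain is either at $\top$ or at a vertex of height $Z_t$. In particular, it ends at $\top$ whenever $Z_\tau>G$.

The martingale $V_t=Z_t+r$ starts at $q+1$ and stays in $[0,2G]$ up to time $\tau$. Its final value $V_\tau$ is $0$ if $Z_\tau=-r$ and exceeds $G$ otherwise. Optional stopping gives $\mathbb EV_\tau=q+1$, whence
\begin{equation}\label{ruin}
\frac{q+1}{2G}\leq\mathbb P(Z_\tau>G)\leq\frac{q+1}{G}.
\end{equation}
This proves the lower bound on $p$. Optional stopping for $V_t^2-rt$ gives $r\,\mathbb E\tau\leq\mathbb EV_\tau^2\leq2G(q+1)$. Since $q+1\leq3r$, Markov's inequality yields
\begin{equation}\label{time}
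\mathbb P(\tau>G^2)\leq\frac6G.
\end{equation}

Now suppose that $\tau\leq G^2$ and $Z_\tau=-r$. Each step increases the index of the vertex by less than $2G$, so up to time $\tau$ the index is at most $1+2G^3=\ell-G-1$. The chain is therefore not sent to $\top$ for lack of vertices, and at time $\tau$ it is at a vertex $v\leq\ell-G-1$ of height $-r$. The $G-r$ vertices $v,\ldots,v+G-r-1$ have heights $-r,\ldots,-G+1$, and each has upper successor $\bot$. To end at $\top$, the chain must take the lower successor at all of them. The conditional probability of this is
\begin{equation}\label{slide}
\Bigl(1-\frac1q\Bigr)^{G-r}\leq e^{-G/(2q)}\leq\frac{2q}{eG}\leq\frac qG.
\end{equation}
Adding the upper bounds in \eqref{ruin}, \eqref{time} and \eqref{slide}, we obtain $p\leq(2q+7)/G\leq6q/G$.
\end{proof}

With these lemmas in hand, we can prove the two theorems.

\begin{proof}[Proof of Theorem \ref{scalar}]
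Let $G=\lfloor(n/6)^{1/3}\rfloor$. If $G<2q$, then $n^{1/3}<4q$, and the integers $1,q,\ldots,q^{n-1}$ satisfy \eqref{scalarbound}. So assume that $G\geq2q$, and use the graph above. Since $\ell\leq3G^3\leq n/2$, the number $Q=q^{n-\ell}$ satisfies
\begin{equation}\label{Qlarge}
Q\geq q^\ell\geq r\ell.
\end{equation}
Let $\bar b_v\in\{0,\ldots,\Delta-1\}$ be the residue of $b_v$ modulo $\Delta$, and define
$$
a_v=Q\Delta+\bar b_v\quad(1\leq v\leq\ell),\qquad\quad a_{\ell+i}=q^{i-1}\Delta\quad(1\leq i\leq n-\ell).
$$
As $G\geq4$, we have $G\geq\frac45(n/6)^{1/3}\geq0.44\,n^{1/3}$. By Lemma \ref{exit}, all the $a_i$ are at most
$$
2Q\Delta\leq\frac{12\,q^{n+1}}{G}\leq\frac{28\,q^{n+1}}{n^{1/3}}.
$$

Suppose that $\sum_ia_iy_i=0$, where the $y_i$ are integers with $|y_i|\leq r$. Writing $z=\sum_{i=1}^{n-\ell}q^{i-1}y_{\ell+i}$, we have $|z|\leq Q-1$ and
\begin{equation}\label{relation}
Q\Delta\sum_{v=1}^\ell y_v+\sum_{v=1}^\ell\bar b_vy_v+\Delta z=0.
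\end{equation}
This shows that $\Delta$ divides $\sum_vb_vy_v$. Together with \eqref{Qlarge}, it also shows that
$$
Q\,\Bigl|\sum_{v=1}^\ell y_v\Bigr|\leq r\ell+Q-1<2Q.
$$
By Lemma \ref{separation}, $y_1=\cdots=y_\ell=0$. Then $z=0$ by \eqref{relation}, and reducing $z$ modulo $q,q^2,\ldots$ shows that the remaining coordinates vanish as well. Hence the sums are distinct.

It remains to describe the algorithms. The weights lie in $[0,q^\ell]$ and are computed from \eqref{harmonic} in $\ell$ steps, which gives the $a_i$ in polynomial time. Suppose that $s=\sum_ia_ix_i$ is given. The integer $s'=\sum_{v\leq\ell}b_vx_v$ is congruent to $s$ modulo $\Delta$. By \eqref{increments} we have $|b_v|\leq q^{\ell-1}$, so Lemma \ref{exit} gives $|s'|\leq\ell q^\ell\leq\ell G\Delta$. There are thus at most $2\ell G+1$ candidates for $s'$.

By Lemma \ref{divisibility}, each candidate determines $x_1,\ldots,x_\ell$ successively, by reduction modulo $q,\ldots,q^\ell$. We discard the candidate unless $(s-\sum_{v\leq\ell}a_vx_v)/\Delta$ is an integer in $[0,Q)$, and otherwise take its base-$q$ digits as the remaining coordinates. The true value of $s'$ is not discarded. Any candidate that is kept yields a vector with sum $s$, and this vector must be $x$.
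\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start with the upper bound. Let $A$ be a $q$-detecting $m\times n$ matrix with entries in $\{0,\ldots,B\}$, and put $s=n\log q/m$. Proposition \ref{entropy} applies to the coordinates of $AX$. Since $n\leq ms$, it gives
\begin{equation}\label{implicit}
s\leq L+\log q-0.74+\frac12\log s.
\end{equation}
Using $\log s\leq s$ and $L\geq1$, we deduce that $s\leq2(L+\log q)\leq2qL$. Substituting this into the right-hand side of \eqref{implicit} yields $s\leq L+\frac12\log L+\frac32\log q$.

For the lower bound, we first invert Theorem \ref{scalar}. For real $N>0$, let $d(N)$ be the largest $n\geq1$ such that
$$
\min\{q^{n-1},\,28\,q^{n+1}n^{-1/3}\}\leq N,
$$
and let $d(N)=0$ if there is no such $n$. Either the powers of $q$ or Theorem \ref{scalar} provide an efficiently decodable $q$-detecting row of $d(N)$ positive integers not exceeding $N$. We claim that
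\begin{equation}\label{inverse}
d(N)\log q\geq\log N+\frac13\log\lambda-8\log q,\qquad\text{where }\lambda=\max\{1,2+\log N\}.
\end{equation}
Indeed, write $d=d(N)$. By maximality, $q^d>N$ and $28\,q^{d+2}>N(d+1)^{1/3}$. The first inequality gives $2(d+1)\log q\geq\lambda$. The second then gives
$$
d\log q\geq\log N+\frac13\log\lambda-\frac13\log(2\log q)-2\log q-\log28.
$$
The three subtracted terms add up to at most $\frac73\log q+5.2\leq8\log q$, which proves \eqref{inverse}.

Now put $b=\log B$, so that $L=1+b+\frac12\log m$, and apply Proposition \ref{lifting} with $n_i=d(B2^{\nu(i)-1})$. By \eqref{inverse} and Lemma \ref{digits} in the Appendix,
\begin{align*}
D_q(m,B)\log q&\geq\sum_{i=0}^{m-1}\Bigl(b+\nu(i)-1+\frac13\log\bigl(1+b+\nu(i)\bigr)-8\log q\Bigr)\\
&\geq m\Bigl(L-3+\frac13\log\frac L3-8\log q\Bigr)\\
&\geq m\Bigl(L+\frac13\log L-12\log q\Bigr).
\end{align*}
This completes the proof of \eqref{general}. Each $n_i$ is $O(L)$, so the statement about running time follows from Theorem \ref{scalar} and Proposition \ref{lifting}.

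Finally, let $q=2$, $B=1$ and $m\geq4$. Then $L=1+\frac12\log m$ and $\log\log m-1\leq\log L\leq\log\log m$, so \eqref{coins} follows from \eqref{general}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hamming}]
The Hamming distance from a uniformly random word to a fixed word has variance at most $n/4$, as does the reading of a weighing. The lower bounds therefore follow from \eqref{entropybound} with $B=1$.

For the upper bound on $\beta_q(n)$ we modify Proposition \ref{lifting}, following Jiang and Polyanskii \cite{jiang}. For $0\leq i<m$, let $a^{(i)}$ be a $q$-detecting row of $d(N_i)$ positive integers not exceeding $N_i=2^{\nu(i)}/q^2$. This row is empty when $i=0$. Each entry $a$ of $a^{(i)}$ will correspond to one position, and we now define the letter $g(t)$ that the $t$th of our $m$ words has in this position.

The numbers $a(2c-r)$, $c=0,\ldots,r$, sum to zero, and the positive ones among them sum to at most $aq^2/2\leq2^{\nu(i)-1}$. We can therefore assign each letter $c$ to $a|2c-r|$ of the indices $t\preceq i$, using positive indices if $2c>r$ and negative ones if $2c<r$. Equally many positive and negative indices are left over, and these receive the letter $0$. Extend $g$ by $g(t)=g(t\wedge i)$. For every letter $c$, the function $F_c(t)=\mathbf 1\{g(t)=c\}$ has level $i$ and satisfies $M_iF_c=a(2c-r)$.

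The number of agreements between a word $x$ and the $t$th word is the sum, over all positions, of the corresponding $F_c(t)$, where $c$ is the letter of $x$ in that position. As in Proposition \ref{lifting}, once $x^{(j)}$ is known for $j>i$, we subtract its contribution and apply $M_i$. This gives $\sum_ka^{(i)}_k(2x^{(i)}_k-r)$, which determines $x^{(i)}$. Hence the distances to the $m$ words determine $x$.

Since $\max\{1,2+\log N_i\}\geq(1+\nu(i))/(2\log q)$, it follows from \eqref{inverse} and Lemma \ref{digits} that the length $n'=\sum_id(N_i)$ of the words satisfies
\begin{equation}\label{length}
n'\log q\geq\frac m2\Bigl(\log m+\frac23\log\log m-O(1)\Bigr).
\end{equation}
Given $n$, take $m=\lceil2n\log q/(\log n-\frac13\log\log n-C)\rceil$ for a constant $C$. For large $n$, the bracket in \eqref{length} is at least $\log n-\frac13\log\log n-C'$, where $C'$ depends only on $q$. Choosing $C=C'$ gives $n'\geq n$, and surplus positions may be deleted. The same calculation, with \eqref{coins} in place of \eqref{length}, gives the bound on $f(n)$.
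\end{proof}

\begin{remark}\label{almostall}
The coefficient $\frac12$ in \eqref{coins} is exact if only a fraction $1-o(1)$ of the vectors $x\in\{0,1\}^n$ has to be determined by $Ax$. For the upper bound, take $X$ uniform on the determined vectors in the proof of Proposition \ref{entropy}. Then $H(X)\geq n-1$ and each reading has variance at most $n/2$, which affects only the term of order $m$.

For the lower bound we use the usual first moment argument. Let $n=\lfloor\frac m2(\log m+\log\log m)-3m\rfloor$, so that $\frac m2\log n\geq n+2m$ for large $m$, and let $A$ be uniformly random. Two vectors at Hamming distance $k$ give the same readings with probability at most $\bigl(2^{-k}\binom{k}{\lfloor k/2\rfloor}\bigr)^m\leq(k+1)^{-m/2}$. Splitting the range of $k$ at $n^{0.9}$ and $n/4$, we find that a given $x$ fails to be determined with probability at most
$$
\sum_{k=1}^n\binom nk(k+1)^{-m/2}\leq(n+1)^{n^{0.9}}2^{-m/2}+2^{0.82n-0.9n}+2^{-m}=o(1).
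$$
Thus any improvement of the coefficient in the upper bound of \eqref{coins} must use that all configurations, and not merely almost all, are identified.
\end{remark}

\appendixpage

\begin{appendices}

\section{A Lemma on Binary Digits}

The following estimates were used to sum \eqref{inverse} over the rows.

\begin{lemma}\label{digits}
Let $m\geq1$ be an integer, let $b\geq0$ and put $L=1+b+\frac12\log m$. Then
$$
\sum_{i=0}^{m-1}\nu(i)\geq\frac12\,m\log m-m\qquad\text{and}\qquad\sum_{i=0}^{m-1}\log\bigl(1+b+\nu(i)\bigr)\geq m\log\frac L3.
$$
\end{lemma}

\begin{proof}
Let $k=\lceil\log m\rceil$, so that $m\leq2^k<2m$. As $i$ increases from $0$, its $j$th binary digit runs alternately through $2^j$ zeros and $2^j$ ones. It therefore equals one for at least $(m-2^j)/2$ of the integers $0\leq i<m$. Summing over $0\leq j<k$ gives the first inequality.

For the second, observe that
$$
\sum_{i=0}^{m-1}\frac1{1+\nu(i)}\leq\sum_{j=0}^k\binom kj\frac1{1+j}=\frac{2^{k+1}-1}{k+1}\leq\frac{4m}{k+1}.
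$$
Since $L\leq1+b+k/2$, this implies
$$
\frac1m\sum_{i=0}^{m-1}\frac{L}{1+b+\nu(i)}\leq1+\frac k2\cdot\frac4{k+1}\leq3.
$$
Taking logarithms and applying Jensen's inequality completes the proof.
\end{proof}

\end{appendices}

\end{document}
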